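# Instance-Optimal Inference for Cluster Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing confidence sets for the cluster tree of a density are sup-norm balls, so they judge a feature of the tree by its height alone. We construct a confidence set for the tree of the true density that is valid in finite samples over a Hölder ball of order $\beta\le2$, in any dimension $d\ge2$. It is nearly optimal at each sufficiently smooth density separately. From $n$ observations it certifies every upper or lower bound on a merge height that any valid test could certify from $cn/\log^2n$ observations, even a test designed for that density and that bound. The same holds for splits, after a small change of level. We also determine, up to a subpolynomial factor, the sample size that a given split requires. It is governed by the sizes of the two clusters and by an electrical resistance of the valley between them. As a consequence, pruning by height has the optimal exponent at saddles and in wide valleys, but loses a polynomial factor along ridges.

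## 1 Introduction

A clustering method returns clusters whether or not the population has any. In density clustering one can ask which of them are real, because there is a population target. Given an i.i.d. sample $X_1,\dots,X_n$ from a density $p_0$, the target is the *cluster tree* $T_{p_0}$, the hierarchy of connected components of the sets $\{p_0\ge\lambda\}$.

Kim, Chen, Balakrishnan, Rinaldo and Wasserman [16] gave the first confidence sets for this object. They bootstrap a sup-norm ball around a kernel estimator and prune the branches that are shorter than its diameter. Their guarantee is asymptotic and concerns the tree of the smoothed density. It leaves open whether a pruned branch was beyond the reach of the data or only beyond the reach of the method. They also ask how the bandwidth should be chosen when the goal is inference on the tree.

This paper asks which features of $T_{p_0}$ can be certified from $n$ observations, and whether one procedure can certify all of them. A worst-case rate does not answer this, since two splits of the same height can differ greatly in difficulty. We therefore compare our procedure with an oracle that knows $p_0$ and the feature in advance, and is required only to be valid over the model.

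The main difficulty is that connectivity is not local. To certify that two clusters are separate, one must exclude every thin filament that could join them. To certify that two points share a cluster, one must exclude every thin wall between them. There are exponentially many filaments and walls, and one of them may be detectable as a whole although it is undetectable at each of its points.

**Our contributions:** Theorem 3 gives a single confidence set that matches the oracle, up to a factor $\log^2n$ in sample size, simultaneously for all merge heights and all splits above a fixed positive level. It uses a bandwidth that depends on both location and level. Theorem 8 computes the oracle's sample size for a split from an explicit electrical network. For a split of height $\delta$ across a saddle or a wide valley, the answer is $\delta^{-2-d/\beta+o(1)}$ (Corollary 9). For a split along a ring, with $\beta=2$, it is smaller by a factor $\delta^{1/4+o(1)}$ (Corollary 10).

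**Related work:** Consistency for the cluster tree goes back to Hartigan [14], and merge heights to Eldridge et al. [10]. Rates of estimation are given in [8, 22, 23]. In particular, Wang, Lu and Rinaldo [23] show that the worst-case rate over a Hölder ball is the sup-norm rate. Confidence sets for trees [16] and for persistence diagrams of densities [11] are derived from sup-norm bands. Certifying that a feature is present is one-sided inference in the sense of Donoho [9]. Benchmarks attached to a single instance appear in shape-constrained inference [6] and in goodness-of-fit testing [4], where a density-dependent partition is also used. We know of no earlier result of this kind for the cluster tree.

Our proofs borrow several ideas. Testing the fit of a pilot estimator with a quadratic statistic follows [19]. The partition is a Calderón–Zygmund decomposition as in [12], and the lower bounds use the second moment method [15]. The proof of Lemma 5 is a form of dependent random choice [13]. The role of overlaps in detecting a hidden set is studied in [1, 2]. For paths in lattices and trees it is studied in [3, 7], building on the unpredictable paths of [5]. Effective resistances enter anomaly detection in a different way in [21]. Theorem 8 relies on a theorem of Schild, Rao and Srivastava [20].

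## 2 Background and Definitions

Fix $d\ge2$, $0<\beta\le2$, $L>0$, $0<\lambda_0\le1$ and $0<\alpha<1/2$, and let $\mathcal X=[0,1]^d$. Let $[g]_\beta$ be the $\beta$-Hölder constant of $g$ if $\beta\le1$, and the $(\beta-1)$-Hölder constant of $\nabla g$ if $\beta>1$. The model $\Sigma(L)$ consists of the densities on $\mathbb R^d$ that vanish outside $\mathcal X$ and have $[g]_\beta\le L$. They satisfy $g\le L$ and $|g(x)-g(y)|\le L|x-y|^{\min(\beta,1)}$.

Validity will hold on all of $\Sigma(L)$. Optimality will hold on $\Sigma(L_0)$, which we assume is nonempty. Here $L_0=\kappa L$, and $\kappa=\kappa(d,\beta)>0$ is fixed in Appendix C. Constants $c,C,n_0,k_0,K_0$ depend only on $d,\beta,L,\lambda_0,\alpha$.

**Definition 1.** The *clusters* of $g$ at level $\lambda$ are the connected components of $\{g\ge\lambda\}$, and together they form the tree $T_g$. The *merge height* $m_g(x,y)$ is the largest level at which $x$ and $y$ lie in one cluster. For compact $A,B\subset\mathcal X$, put $m_g(A,B)=\max_{x\in A,\,y\in B}m_g(x,y)$.

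The function $m_g$ determines $T_g$. The elementary statements about the tree are therefore "$m_g(x,y)<\lambda$" and "$m_g(x,y)>\lambda$". The basic topological statement is the following.

**Definition 2.** The statement $\mathrm{Split}(A,B,\lambda)$ holds for $g$ if $\max_Ag>\lambda$, $\max_Bg>\lambda$ and $m_g(A,B)<\lambda$.

It says that $T_g$ has distinct branches over $A$ and over $B$ at level $\lambda$. We identify a set of densities with the set of their trees. Such a set *certifies* a statement if the statement holds for all of its members.

**Definition 3.** The *oracle sample size* $n^*(\mathsf P)$ of a statement $\mathsf P$ at $p_0$ is the least $n$ for which some test on $n$ observations has two properties:

- it asserts $\mathsf P$ with probability at most $\alpha$ under every $g\in\Sigma(L)$ for which $\mathsf P$ fails;
- it asserts $\mathsf P$ with probability at least $1-\alpha$ under $p_0$.

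The test may depend on $p_0$ and $\mathsf P$. No $(1-\alpha)$ confidence set that is valid on $\Sigma(L)$ can certify $\mathsf P$ with probability $1-\alpha$ from fewer than $n^*(\mathsf P)$ observations. Note that if $\mathsf P$ implies $\mathsf P'$, then $n^*(\mathsf P)\ge n^*(\mathsf P')$.

## 3 Local Bandwidths

In this section we reduce connectivity at one level to a question about finitely many cubes. The proofs are in Appendix A.

### 3.1 Cubes

Fix a reference density $q\in\Sigma(L_0)$, a level $\lambda'\in[\lambda_0/2,2L_0]$ and a floor $\tau\in(0,1)$. Define the depth and the local bandwidth by
$$D=\frac{\lambda'-q}{L_0},\qquad s(x)=\max\big\{|D(x)|^{1/\beta},\ |\nabla D(x)|^{1/(\beta-1)},\ \tau\big\}.$$
When $\beta\le1$ we omit the middle term and read $\nabla D$ as $0$ throughout.

Let $c_0\gg a\gg\eta$ be small constants. Partition $\mathcal X$ into the maximal closed dyadic cubes $Q$ whose side is at most $\eta s_Q$, where $s_Q=s(x_Q)$ and $x_Q$ is the center of $Q$. Let $U_Q$ be the ball $B(x_Q,c_0s_Q)$. Two cubes are *adjacent* if they intersect, and *near* if their balls $U_Q$ intersect. A *path* is a sequence of successively adjacent cubes.

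**Definition 4.** A cube is *neutral* if $s_Q=\tau$. Any other cube is *low* if $D(x_Q)\ge as_Q^\beta$, and *high* otherwise.

A high cube need not lie above the level, but a short climb leads from it to above the level.

**Lemma 1.** *The constants $c_0,a,\eta$ can be chosen, depending only on $d$ and $\beta$, so that the following hold.*

*(i) The side of $Q$ is at least $\eta s_Q/4$, and $Q\subset B(x_Q,c_0s_Q/100)$. On $U_Q$ we have $s_Q/2\le s\le2s_Q$ and $|D|\le\frac32s_Q^\beta$. Each cube is near at most $C$ others, $\sum_Qs_Q^d\le C$, and there are at most $C\tau^{-d}$ cubes.*

*(ii) If $Q$ is low, then $D\ge as_Q^\beta/2$ on $Q$. If $Q$ is high, then either $D\le-s_Q^\beta/2$ on $U_Q$, or $\beta>1$ and $|\nabla D|\ge(s_Q/2)^{\beta-1}$ on $Q$.*

*(iii) There is a continuous map $\Phi$ with $|\Phi(x)-x|\le c_0s(x)/100$ and*
$$D(z)\le D(x)-\tfrac12|z-x|\,|\nabla D(x)|\qquad\text{for }z\in[x,\Phi(x)].\tag{1}$$
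*If $Q$ is high, then $D\le-as_Q^\beta$ on the connected set $Z_Q=\Phi(Q)\cup B(\Phi(x_Q),\eta s_Q)\subset U_Q$.*

### 3.2 Patterns

**Definition 5.** The *pattern* of $g\in\Sigma(L)$ is
$$S(g)=\{Q:\ |g-q|\ge aL_0s_Q^\beta/2\text{ somewhere in }U_Q\}.$$
Consider the paths from a cube containing $x$ to a cube containing $y$. A set $S$ of cubes *joins* $x$ and $y$ if some such path has all its low cubes in $S$. It *cuts* $x$ from $y$ if every such path has a cube that is in $S$ or is not high.

Write $S^+$ for the set of cubes near a cube of $S$. The *overlap* of two sets of cubes is
$$O(S,S')=\sum_{Q\in S^+\cap S'^+}s_Q^{4\beta+2d}.$$

**Lemma 2.** *Let $g\in\Sigma(L)$.*

*(i) If $m_g(x,y)\ge\lambda'$, then $S(g)$ joins $x$ and $y$.*

*(ii) If $m_g(x,y)\le\lambda'$ and $D(x),D(y)<-\|g-q\|_\infty/L_0$, then $S(g)$ cuts $x$ from $y$.*

*(iii) Divide each cube into a suitable constant number of congruent cells. Let $\mathcal I(Q)$ be the set of cells of the cubes in $\{Q\}^{++}$. Then for every $Q\in S(g)^+$,*
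$$\sum_{I\in\mathcal I(Q)}\frac1{|I|}\Big(\int_I(g-q)\Big)^2\ge c_1s_Q^{2\beta+d}.$$

## 4 Confidence Sets

### 4.1 An instance-optimal confidence set

Let $\hat p$ be any pilot estimator computed from half of the sample, with values in a finite subset of $\Sigma(L_0)$. Put
$$\varepsilon=n^{-(4\beta+d)/(8\beta+4d)}.$$

**Theorem 3.** *For $n\ge n_0$ there is a confidence set $\hat C_\alpha\subset\Sigma(L)$ with the following properties.*

*(i) $\mathbb P(p_0\in\hat C_\alpha)\ge1-\alpha$ for every $p_0\in\Sigma(L)$.*

*If $p_0\in\Sigma(L_0)$, then with probability at least $1-\alpha-\mathbb P(\|\hat p-p_0\|_\infty>\varepsilon)$ the next two properties hold simultaneously for all $\lambda\in[\lambda_0,L_0]$.*

*(ii) Let $x,y\in\mathcal X$, and let $\mathsf P$ be "$m_g(x,y)<\lambda$" or "$m_g(x,y)>\lambda$". If $n^*(\mathsf P)\le cn/\log^2n$, then $\hat C_\alpha$ certifies $\mathsf P$.*

*(iii) Let $A,B$ be clusters of $p_0$ at level $\lambda$ with $n^*(\mathrm{Split}(A,B,\lambda))\le cn/\log^2n$. Then $\hat C_\alpha$ certifies $\mathrm{Split}(\tilde A,\tilde B,\lambda')$ for some $\lambda'\in[\lambda-3\varepsilon,\lambda]$, where $\tilde A\supset A$ and $\tilde B\supset B$ are clusters of $\hat p$ at level $\lambda'+\varepsilon$.*

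Coverage does not depend on the quality of the pilot. For power, suppose that $p_0$ also lies in a Hölder ball of order $\gamma>2\beta+d/2$. A higher-order kernel estimator then has sup-norm error $O((\log n/n)^{\gamma/(2\gamma+d)})=o(\varepsilon)$ with probability $1-O(1/n)$; see [23]. Projecting it onto a finite $(1/n)$-net of $\Sigma(L_0)$ gives a suitable pilot. Thus $\hat C_\alpha$ is valid over the whole model and matches the oracle at every such density.

### 4.2 Construction

For a large integer $k$ put
$$h=k^{-1/(2\beta+d)},\qquad\tau=k^{-2/(4\beta+d)},\qquad\Sigma_h=\{g\in\Sigma(L):\|g-q\|_\infty\le aL_0h^\beta/32\}.$$
Build the cubes from $(q,\lambda',\tau)$. If $g\in\Sigma_h$, every cube of $S(g)^+$ has $s_Q\le h$. On the cubes with $s_Q\le h$ define
$$\mu_Q=ks_Q^{2\beta+d}\le1,\qquad\theta_Q(g)=\mu_Q\mathbf 1\{Q\in S(g)^+\},\qquad\mathcal V=\prod_Q[0,\mu_Q].$$

**Definition 6.** A hypothesis $\mathcal H\subset\Sigma_h$ is *visible* if there is a probability measure $\nu$ on $\mathcal V$ such that
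$$W(y)=\log\int e^{\langle v,y\rangle-\|v\|^2/2}\,d\nu(v)$$
satisfies $W(\theta(g))\ge5$ for all $g\in\mathcal H$.

The key fact is a dichotomy. A visible hypothesis can be rejected by a test that tolerates the error of the pilot. An invisible hypothesis about a merge height cannot be rejected even by the oracle, at a slightly smaller sample size.

Call $\mathcal H$ *testable* if, for each fixed $b$, some test on $C_bk\log^{3/2}k$ observations rejects with probability at most $k^{-b}$ under each $g\in\mathcal H$, and with probability at least $1-k^{-b}$ under each $p\in\Sigma(L)$ with $\|p-q\|_\infty\le\varepsilon$.

**Lemma 4.** *Let $k\ge k_0$, and let $\varepsilon\ge0$ satisfy $k\varepsilon^2h^{d/2}\le c$. The following hypotheses are testable:*

*(a) $\Sigma(L)\setminus\Sigma_h$;*

*(b) $\{g\in\Sigma(L):\max_Ag\le\lambda'\}$, if $q\ge\lambda'+\varepsilon$ on the compact set $A$ and $\int_A(q-\lambda'-\varepsilon)^2\ge1/k$;*

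*(c) every visible hypothesis.*

**Lemma 5.** *If $\mathcal H\subset\Sigma_h$ is not visible, there is a random element $S$ of $\{S(g):g\in\mathcal H\}$ such that, for an independent copy $S'$,*
$$\mathbb E\exp\big(ck^2\,O(S,S')/\log k\big)\le2.$$

The next lemma turns a random pattern with small overlap into undetectable filaments or walls.

**Lemma 6.** *Build the cubes from any $(q,\lambda',\tau)$. Let $p_0\in\Sigma(L_0)$ and $\lambda\ge\lambda_0/2$ satisfy*
$$\|(\lambda-p_0)-(\lambda'-q)\|_\infty\le aL_0\tau^\beta/8.\tag{2}$$
*Let $K\ge K_0$ satisfy $\tau^{4\beta+d}\le K^{-2}$, and put $\rho=K^{-1/(2\beta+d)}$. Let $S$ be a random set of cubes, all with $s_Q\le\rho$, such that $\mathbb E\exp(K^2O(S,S'))\le4$.*

*(a) If $S$ always joins $x$ and $y$, and $D(x),D(y)\le\rho^\beta$, then $n^*(m_g(x,y)<\lambda)\ge cK$.*

*(b) If $S$ always cuts $x$ from $y$, or if $\max\{D(x),D(y)\}\ge-(2\rho)^\beta$, then $n^*(m_g(x,y)>\lambda)\ge cK$.*

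For a cluster $A$ of $p_0$ at level $\lambda$, let $\mathcal E(A)=\int_A(p_0-\lambda)^2$.

**Lemma 7.** *If $p_0\in\Sigma(L_0)$, $\lambda\ge\lambda_0$, $K\ge K_0$ and $\mathcal E(A)\le1/K$, then $n^*(\max_Ag>\lambda)\ge cK$.*

Lemmas 4 and 5 are proved in Appendix B, and Lemmas 6 and 7 in Appendix C.

We now define $\hat C_\alpha$. Take $q=\hat p$ and $k=\lfloor cn/\log^{3/2}n\rfloor$. The *grid levels* are the multiples of $\varepsilon$ in $[\lambda_0/2,2L_0]$. The *grid points* form an $(\varepsilon/L)^{1/\min(\beta,1)}$-net of $\mathcal X$ of polynomial size. On the second half of the sample, apply the tests of Lemma 4 to the following hypotheses.

1. **Gross errors:** the hypothesis $\Sigma(L)\setminus\Sigma_h$.
2. **Absent clusters:** the hypothesis $\{\max_Ag\le\lambda'\}$, for each grid level $\lambda'$ and each cluster $A$ of $\hat p$ at level $\lambda'+\varepsilon$ that meets the condition in Lemma 4(b).
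3. **Filaments and walls:** for each grid level $\lambda'$ and grid points $x,y$, whichever of
$$\mathcal H^+(x,y,\lambda')=\{g\in\Sigma_h:m_g(x,y)\ge\lambda'\},\qquad\mathcal H^-(x,y,\lambda')=\{g\in\Sigma_h:m_g(x,y)\le\lambda'\}$$
are visible for the cubes built at level $\lambda'$.

The set $\hat C_\alpha$ consists of the densities in $\Sigma(L)$ that belong to no rejected hypothesis. Theorem 3 is proved in Appendix D.

### 4.3 The cost of a split

Theorem 3 matches the oracle without saying how many observations the oracle needs. For splits there is a formula. Let $A\ne B$ be clusters of $p_0$ at level $\lambda$, and build the cubes from $(p_0,\lambda,k^{-2/(4\beta+d)})$.

**Definition 7.** Put $r_Q=s_Q^{4\beta+2d}$ if $Q$ is low, and $r_Q=0$ otherwise. The *valley network* has the cubes as vertices and an edge of resistance $r_Q+r_{Q'}$ between each two adjacent cubes. For a connected subgraph $H$, let $R_H$ denote effective resistance within $H$. The *resistance of the valley* is
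$$R_k(A,B)=\min_H\ \max_{Q,Q'\in H}R_H(Q,Q'),$$
where $H$ ranges over the connected subgraphs containing a cube that meets $A$ and a cube that meets $B$.

On low cubes $r_Q\asymp(\lambda-p_0(x_Q))^{4+2d/\beta}$. A valley therefore has high resistance when every way across it is deep, or is long and narrow. Write $\Psi(k)=\exp(C\sqrt{\log k\,\log\log k})=k^{o(1)}$.

**Theorem 8.** *Let $p_0\in\Sigma(L_0)$ and $\lambda\ge\lambda_0$. Put $n^*=n^*(\mathrm{Split}(A,B,\lambda))$ and*
$$\sigma_k=\min\Big\{\mathcal E(A),\ \mathcal E(B),\ \sqrt{R_k(A,B)}\Big\}.$$
*For every $k\ge k_0$,*
$$k\sigma_k>\log k\ \Longrightarrow\ n^*\le Ck\log^{3/2}k,\qquad\qquad k\sigma_k\le\log k\ \Longrightarrow\ n^*\ge k/\Psi(k).$$

Hence $n^*=k_*^{1+o(1)}$, where $k_*$ is the first $k\ge k_0$ with $k\sigma_k>\log k$. This requires no extra smoothness and no condition on the shapes of the clusters. The proof is in Appendix E. The test used there is explicit and is built from polynomially many electrical currents.

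## 5 Examples

We evaluate Theorem 8 for splits of height $\delta\to0$. The proofs are in Appendix F.

**Example 1: Saddles and wide valleys.**

**Corollary 9.** *In the setting of Theorem 8, suppose that $p_0$ reaches $\lambda+\delta$ on both $A$ and $B$, and that $m_{p_0}(A,B)\le\lambda-\delta$. Suppose also that, for a fixed $M$, we have $p_0\ge\lambda-M\delta$ on some flat two-dimensional disc that meets $A$ and $B$. Then $n^*=\delta^{-2-d/\beta+o(1)}$.*

This covers a nondegenerate saddle at level $\lambda-\delta$, where the disc has radius of order $\sqrt\delta$. It also covers two large plateaus separated by a flat valley of fixed width, even when $p_0$ is infinitely smooth. The exponent is set by the model and diverges as $\beta\downarrow0$. In particular, the dimension-free rate obtained in [16] for the smoothed tree has no uniformly valid counterpart for the true tree.

**Example 2: A ring.** Let $\beta=2$. Let $f$ be a smooth density, vanishing outside $\mathcal X$, whose maximum $\lambda$ is attained on a circle $\Gamma$, with $\lambda-f\asymp\mathrm{dist}(\cdot,\Gamma)^2$ on $\mathcal X$. Let $u$ be smooth, with compact support in $\{f>0\}$ and $\int u=0$. Suppose that $u<0$ on the part of $\Gamma$ inside some closed slab of positive width, and that $u>0$ at two points of $\Gamma$ on opposite sides of the slab. Let $p_0=f+\delta u$, and let $A,B$ be the clusters at level $\lambda$ containing these two points.

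**Corollary 10.** *If $L$ is large enough, then $n^*=\delta^{-2-d/2+1/4+o(1)}$.*

Since $p_0$ is smooth, $\hat C_\alpha$ certifies this split, in the sense of Theorem 3(iii), from $n=\delta^{-2-d/2+1/4+o(1)}$ observations. The two branches have length $O(\delta)$. At this sample size that is polynomially smaller than $n^{-2/(4+d)}$, which is a lower bound on the order of the radius of a valid sup-norm ball [17]. Pruning by height would erase the split even if it were applied to the true tree.

## 6 Discussion

Several questions remain open. Our results assume $\beta\le2$, known $(\beta,L)$ and levels bounded away from zero, and we do not know the weakest condition on the pilot under which Theorem 3 holds. The measure $\nu$ in Definition 6 solves a game of exponential size. We have an explicit substitute for filaments, but for walls we have neither an explicit test nor a formula like Theorem 8. Finally, our statements name locations and a level. We have not treated unlocated statements, such as a bound on the total number of leaves, or the problem posed in [16] of listing all minimal trees in a confidence set.

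## A Proofs for Section 3

### A.1 Proof of Lemma 1

Since $[D]_\beta\le1$,
$$|D(z)-D(x)-\nabla D(x)\cdot(z-x)|\le|z-x|^\beta.\tag{3}$$
Let $|z-x|\le ts(x)$. Then $|D(z)-D(x)|\le(t+t^\beta)s(x)^\beta$, and for $\beta>1$ also $|\nabla D(z)-\nabla D(x)|\le t^{\beta-1}s(x)^{\beta-1}$. Choose $c_0\le1/2$ so that $t\le c_0$ forces $s(z)/s(x)\in[1/2,2]$ and $|D(z)-D(x)|\le s(x)^\beta/2$.

(i) We have $s\le2^{1/\beta}$, so for small $\eta$ every selected cube $Q$ has a dyadic parent. The parent was not selected and its center lies in $U_Q$. This gives the lower bound on the side. Near cubes have bandwidths within a factor $4$ of each other, and the counting statements follow by comparing volumes.

(ii) A high cube has $D(x_Q)=-s_Q^\beta$ or $|\nabla D(x_Q)|=s_Q^{\beta-1}$. Both claims follow from the estimates above when $\eta$ is small in terms of $a$.

(iii) Put $\Phi(x)=x$ where $\nabla D(x)=0$. Elsewhere, let $\Phi$ move $x$ a distance $c'|\nabla D(x)|^{1/(\beta-1)}$ in the direction $-\nabla D(x)$, where $c'\le c_0/100$ and $c'^{\,\beta-1}\le1/2$. Then $\Phi$ is continuous, and (1) follows from (3).

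In the first case of (ii) the bound on $Z_Q$ is immediate. In the second case, $D\le2as_Q^\beta$ on $Q$ for small $\eta$. Taking $a\le c'/32$, inequality (1) gives $D\le(2a-c'/8)s_Q^\beta\le-2as_Q^\beta$ on $\Phi(Q)$. For small $\eta$, the function $D$ varies by at most $as_Q^\beta$ on $B(\Phi(x_Q),\eta s_Q)$. $\square$

### A.2 Proof of Lemma 2

(i) The cubes that meet the cluster containing $x$ and $y$ include a path from $x$ to $y$. A low cube among them has a point where $g-q\ge L_0D\ge aL_0s_Q^\beta/2$, so it lies in $S(g)$.

(ii) Suppose that some path from $x$ to $y$ consists of high cubes outside $S(g)$. The union of their sets $Z_Q$ is compact and connected and contains $\Phi(x)$ and $\Phi(y)$, and $g>\lambda'$ on it. By (1), we also have $g>\lambda'$ on $[x,\Phi(x)]$ and $[y,\Phi(y)]$. Hence $m_g(x,y)>\lambda'$, a contradiction.

(iii) Divide a cube $F$ of side $t$ into $2^d$ congruent cells. An affine function is determined by its averages over these cells. By Taylor's formula and scaling,
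$$\sup_F|g-q|\le C\max_I\frac1{|I|}\Big|\int_I(g-q)\Big|+CLt^\beta.\tag{4}$$
If $Q\in S(g)^+$, then $|g-q|\ge cs_Q^\beta$ at a point of some cube in $\{Q\}^{++}$. Use a large even number of cells per side, and apply (4) to a block of $2^d$ cells containing that point. $\square$

## B Visible and Invisible Hypotheses

### B.1 Proof of Lemma 4

We use batches of $\ell=\lceil C_1k\sqrt{\log k}\rceil$ observations, with $C_1$ large, and put $t=k/\ell$. Thus $t^2\log k\le C_1^{-2}$. Error probabilities of $0.1$ suffice, since a majority vote over $C_b\log k$ repetitions reduces them to $k^{-b}$.

(a) Tile $\mathcal X$ by cells whose side is a small multiple of $h$. By (4), each $g\notin\Sigma_h$ has a cell on which the average of $g-q$ exceeds $ch^\beta$ in absolute value. On the other hand, $\varepsilon=o(h^\beta)$. One batch estimates a cell average with variance at most $Cth^{2\beta}$. Take medians over batches and a union bound over cells.

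(b) Let $\phi=(q-\lambda'-\varepsilon)\mathbf 1_A$. The quantity $\int\phi\,(p-\lambda')$ is at most $0$ when $p$ is in the hypothesis, and at least $\|\phi\|_2^2$ when $\|p-q\|_\infty\le\varepsilon$. Its empirical version has variance at most $L\|\phi\|_2^2/\ell\le Lt\|\phi\|_2^4$. Apply Chebyshev's inequality.

(c) Let $P_1,P_2$ be the empirical measures of two batches from a law $P$ with density $p\in\Sigma(L)$, and write $q(I)=\int_Iq$. Put
$$Y_Q=\frac{2k}{c_1}\sum_{I\in\mathcal I(Q)}\frac{(P_1(I)-q(I))(P_2(I)-q(I))}{|I|},$$
and reject when $W(Y)<5$. For $v\in\mathcal V$ we can write
$$\langle v,Y\rangle=k\sum_I\omega_I(\delta_I+Z_I)(\delta_I+Z'_I),\qquad\delta_I=\frac{P(I)-q(I)}{\sqrt{|I|}},\quad Z_I=\frac{P_1(I)-P(I)}{\sqrt{|I|}},$$
with $Z'$ defined in the same way from $P_2$. By Lemma 1(i),
$$0\le\omega_I\le C\min(1,k|I|),\qquad\sum_I\omega_I^2\le C\|v\|^2,$$
and $|I|\le Ch^d$ whenever $\omega_I>0$. Let $\Delta=\mathbb E\langle v,Y\rangle=k\sum\omega_I\delta_I^2$. The covariance matrix of $Z$ is at most $L/\ell$ times the identity, so
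$$\operatorname{Var}\langle v,Y\rangle\le C(t\Delta+t^2\|v\|^2).\tag{5}$$

*Level.* Let $p\in\mathcal H$ and $\theta=\theta(p)$. Tilt $\nu$ by $e^{\langle v,\theta\rangle-\|v\|^2/2}$, and let $\bar v=\nabla W(\theta)\in\mathcal V$ be the mean of the tilted law. By Jensen's inequality,
$$5\le W(\theta)\le\langle\bar v,\theta\rangle-\|\bar v\|^2/2.$$
By convexity, $W(Y)\ge W(\theta)+\langle\bar v,Y-\theta\rangle$. Rejection therefore implies $\langle\bar v,Y\rangle<\langle\bar v,\theta\rangle$. Lemma 2(iii) gives $\mathbb EY\ge2\theta$, so for $v=\bar v$ we have $\Delta\ge2\langle\bar v,\theta\rangle\ge10+\|\bar v\|^2$. By (5) and Chebyshev's inequality, the test rejects with probability at most $Ct\le0.1$.

*Power.* Let $\|p-q\|_\infty\le\varepsilon$. For every $v\in\mathcal V$, Cauchy–Schwarz gives
$$\Delta\le k\varepsilon^2\sum\omega_I|I|\le Ck\varepsilon^2h^{d/2}\|v\|\le\|v\|/10.$$
Let $N_I=\ell P_1(I)$. There are at most $Ck^2$ cells. By Chernoff's bound, the event
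$$G=\big\{(N_I-\ell P(I))^2\le C(N_I+\ell P(I))\log k\ \text{ for all }I\big\}$$
has probability at least $0.95$. On $G$ we have $N_I\le C(\ell|I|+\log k)$.

Condition on the first batch $(X_j)$ and write $(X_j')$ for the second. Then
$$\langle v,Y\rangle=\sum_j\phi(X_j')-\ell\int\phi q,\qquad\phi=t\sum_I\omega_I(\delta_I+Z_I)|I|^{-1/2}\mathbf 1_I.$$
On $G$ we have $|\phi|\le Ct(1+t\log k)\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the logarithm of the conditional expectation of $e^{\langle v,Y\rangle}$ is at most
$$2\Delta+k\sum\omega_I\delta_IZ_I+2Lkt\sum\omega_I^2Z_I^2.$$
On $G$ this is at most $2\Delta+\sum_j(\phi_1(X_j)-\mathbb E\phi_1)+\sum_j(\phi_2(X_j)+\mathbb E\phi_2)$, where
$$\phi_1=t\sum_I\frac{\omega_I\delta_I}{\sqrt{|I|}}\mathbf 1_I,\qquad\phi_2=Ct^2\log k\sum_I\frac{\omega_I^2}{\ell|I|}\mathbf 1_I.$$
We have $|\phi_1|\le1/2$ and $0\le\phi_2\le1/2$. Moreover $\ell\,\mathbb E\phi_1^2\le Ct\Delta$ and $\ell\,\mathbb E\phi_2\le Ct^2\|v\|^2\log k$. Applying the same inequality to the first batch gives
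$$\mathbb E\big[\mathbf 1_Ge^{\langle v,Y\rangle}\big]\le\exp\big(2\Delta+2\ell\,\mathbb E\phi_1^2+3\ell\,\mathbb E\phi_2\big)\le e^{1+\|v\|^2/2}.$$
Integrating against $\nu$ yields $\mathbb E[\mathbf 1_Ge^{W(Y)}]\le e$. Hence $\mathbb P(W(Y)\ge5)\le0.05+e^{-4}<0.1$. $\square$

### B.2 Proof of Lemma 5

There are finitely many patterns, and $\mathcal V$ is compact. By the minimax theorem there is a law $\pi$ on the patterns of $\mathcal H$ such that
$$\mathbb E_\pi e^{\langle v,\theta\rangle-\|v\|^2/2}\le e^5\qquad\text{for all }v\in\mathcal V.$$
For an event $F$ of positive probability, take $v=\mathbb E_\pi[\theta\mid F]$. Jensen's inequality gives
$$\|\mathbb E_\pi[\theta\mid F]\|^2\le10+2\log(1/\pi(F)).\tag{6}$$

Let $N\le Ck^2$ be the number of cubes, and let $M_j=\mathbb E\langle\theta,\theta'\rangle^j$ for independent $\theta,\theta'$. For a $j$-tuple $\mathbf Q$ of cubes with $s_Q\le h$, let $\mu_{\mathbf Q}\le1$ be the product of their values $\mu_Q$. Let $\pi_{\mathbf Q}$ be the probability of the event $F_{\mathbf Q}$ that they all lie in $S^+$. Expanding the powers gives
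$$M_j=\sum_{\mathbf Q}\mu_{\mathbf Q}^2\pi_{\mathbf Q}^2,\qquad M_{j+1}=\sum_{\mathbf Q}\mu_{\mathbf Q}^2\pi_{\mathbf Q}^2\,\|\mathbb E_\pi[\theta\mid F_{\mathbf Q}]\|^2.$$
By (6), the tuples with $\pi_{\mathbf Q}\ge N^{-j}$ contribute at most $(10+2j\log N)M_j$ to $M_{j+1}$. Each other tuple contributes at most $10N^{-j}$, because $z(10+2\log(1/z))\le10$ on $(0,1]$. Thus
$$M_{j+1}\le(10+2j\log N)M_j+10,$$
and by induction $M_j\le j!\,(C\log k)^j$. Since $\langle\theta,\theta'\rangle=k^2O(S,S')$, summing the exponential series proves the lemma. $\square$

## C Hidden Perturbations

We use the second moment bound in the following form [15]. Suppose that a random density $p_0+u\in\Sigma(L)$ always violates $\mathsf P$, and let $u'$ be an independent copy of $u$. Then
$$\mathbb E\exp\Big(j\int\frac{uu'}{p_0}\Big)<1+(1-2\alpha)^2\quad\Longrightarrow\quad n^*(\mathsf P)>j.\tag{7}$$
Indeed, the expectation bounds $\mathbb E(1+\int uu'/p_0)^j$, which is the second moment of the likelihood ratio of the mixture.

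By continuity, there is a ball of radius $c$ on which $\lambda_0/8\le p_0\le\lambda_0/4$. Fix a smooth density $\chi$ supported in this ball. It is used only to restore total mass.

### C.1 Proof of Lemma 6

Let $\bar S$ be $S$ together with all neutral cubes. Since $\tau\le\rho$, every $Q\in\bar S$ has $s_Q\le\rho$. For large $K$ we have $p_0\ge\lambda_0/3$ on $U_Q$ for all such cubes.

*Step 1: random filaments and walls.* Independently of $S$, define a random set $\Gamma_Q$ for each cube.

- In case (a), choose independent points $Y_Q$, uniform on $B(\Phi(x_Q),\eta s_Q)$. Let $\Gamma_Q$ consist of the segments $[Y_Q,Y_{Q'}]$ for $Q'$ adjacent to $Q$.
- In case (b), let $\Gamma_Q$ be the sphere about $x_Q$ with an independent radius, uniform on $[c_0s_Q/4,c_0s_Q/2]$.

In both cases $\Gamma_Q\subset B(x_Q,c_0s_Q/2)$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. For a small constant $w$ put
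$$\psi_Q=3L_0s_Q^\beta\sum_F\zeta\big(\mathrm{dist}(\cdot,F)^2/(ws_Q)^2\big),$$
where $F$ runs over the segments of $\Gamma_Q$, or is the sphere. The squared distance has a Lipschitz gradient on the support. Hence $\psi_Q$ is supported in $U_Q$ and $[\psi_Q]_\beta\le C_wL_0$. In this step all constants depend only on $d$ and $\beta$, and on $w$ where indicated.

The $ws_Q$-neighborhood of $\Gamma_Q$ has volume at most $Cws_Q^d$, and it contains any given point with probability at most $Cw$. For the sphere this is clear. For a segment, each point $(1-t)Y_Q+tY_{Q'}$ has density at most $Cs_Q^{-d}$. A union bound over $C/w$ values of $t$ gives $Cw^{d-1}\le Cw$. This is where $d\ge2$ is used.

Let $\chi_Q$ be a standard smooth bump of integral one, scaled to $U_Q$, and put
$$\xi_Q=\psi_Q-\mathbb E\psi_Q-\chi_Q\int(\psi_Q-\mathbb E\psi_Q).$$
Then $\mathbb E\xi_Q=0$, $\int\xi_Q=0$, $[\xi_Q]_\beta\le C_wL_0$ and $|\xi_Q-\psi_Q|\le CwL_0s_Q^\beta$. Fix $w$ small enough. By (2) and Lemma 1(i), for either sign and every cube $Q$,
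$$\Big|\Big(p_0\pm\sum_{Q'\in\bar S}\xi_{Q'}\Big)-\Big(\lambda-L_0D\pm\sum_{Q'\in\bar S}\psi_{Q'}\Big)\Big|\le\frac{aL_0s_Q^\beta}4\qquad\text{on }U_Q.\tag{8}$$

Finally, let $v_x\ge0$ be a standard smooth bump that equals $3L_0(4\rho)^\beta$ on $B(x,4\rho)$ and is supported in $B(x,8\rho)$. It has $[v_x]_\beta\le CL_0$ and $\|v_x\|_2^2\le CL_0^2/K$.

*Step 2: case (a).* Put
$$u_0=v_x+v_y-\chi\int(v_x+v_y),\qquad u=u_0+\sum_{Q\in\bar S}\xi_Q,\qquad g=p_0+u.$$
We show that $m_g(x,y)\ge\lambda$. All sets used below lie in $\{p_0\ge\lambda_0/3\}$, where $\chi=0$.

By (8) and Lemma 1, we have $g\ge\lambda$ on $\Gamma_Q$ for $Q\in\bar S$, and on $Z_Q$ for high $Q$. Take a path from $x$ to $y$ whose low cubes are in $S$, and let $Q,Q'$ be consecutive on it. If either is in $\bar S$, then $g\ge\lambda$ on $[Y_Q,Y_{Q'}]$. Otherwise both are high, and $Z_Q\cup Z_{Q'}$ is connected and contains $Y_Q$ and $Y_{Q'}$. So all the points $Y_Q$ along the path lie in one cluster of $g$ at level $\lambda$.

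It remains to attach $x$; the argument for $y$ is the same. Let $Q\ni x$ be the first cube of the path. If $s_Q\le4\rho$, then $U_Q\subset B(x,4\rho)$, and $v_x$ makes $g\ge\lambda$ on all of $U_Q$.

If $s_Q>4\rho$, then $Q$ is high and is near no cube of $\bar S$. By (1) and Lemma 1(ii), on the segment $[x,\Phi(x)]$ we have $D\le\rho^\beta$ throughout, and $D\le-\rho^\beta/2$ outside $B(x,4\rho)$. By (2), $g\ge\lambda$ on this segment, which ends in $Z_Q$.

*Step 3: case (b).* Suppose first that $D(x)\ge-(2\rho)^\beta$; the case of $y$ is the same. If $p_0(x)\le\lambda$, the statement fails at $p_0$ and $n^*=\infty$. Otherwise take $u=u_0=-v_x+\chi\int v_x$. Then $g=p_0+u$ has $m_g(x,y)\le g(x)\le\lambda$.

In the remaining case $s(x)>2\rho$, so $x\notin U_Q$ for all $Q\in\bar S$. Take $u_0=0$ and $u=-\sum_{Q\in\bar S}\xi_Q$. By (8), $g=p_0+u$ is below $\lambda$ on every low cube and on every sphere $\Gamma_Q$ with $Q\in\bar S$. Since $S$ cuts, any connected subset of $\mathcal X$ containing $x$ and $y$ meets a low cube or a cube $Q\in\bar S$. In the latter case it crosses $\Gamma_Q$, because $Q$ is inside the sphere and $x$ is outside. Hence $m_g(x,y)\le\lambda$.

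*Step 4: membership in the model.* In every case $\int u=0$, $\|u\|_\infty\le C\rho^\beta$, and $u$ is supported in $\{p_0\ge\lambda_0/8\}$. So $g$ is a density for large $K$. The balls $U_Q$ have bounded overlap, so $[g]_\beta\le C'L_0+o(1)$ as $K\to\infty$, with $C'=C'(d,\beta)$. We take $\kappa\le1/(2C')$. Then $g\in\Sigma(L)$.

*Step 5: the second moment.* The cubes can be divided into $C$ classes within each of which the $\xi_Q$ are independent. Given $S$, Hölder's inequality and Hoeffding's lemma show that for any fixed $\phi\in L^2$,
$$\mathbb E\exp\Big(\pm j\sum_{Q\in\bar S}\int\frac{\phi\,\xi_Q}{p_0}\Big)\le\exp\Big(Cj^2\sum_{Q\in\bar S}s_Q^{2\beta+d}\,\|\phi\|_{L^2(U_Q)}^2\Big).\tag{9}$$
Apply (9) to the copy $u'$ with $\phi=u$, conditionally on $S,S',u$. We have
$$\|u\|_{L^2(U_Q)}^2\le Cs_Q^{2\beta+d}\mathbf 1\{Q\in\bar S^+\}+2\|u_0\|_{L^2(U_Q)}^2.$$
Cubes near a neutral cube have $s_Q\le4\tau$, so their values $s_Q^{4\beta+2d}$ sum to at most $C\tau^{4\beta+d}$. The sum on the right of (9) is therefore at most
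$$C\big(O(S,S')+\tau^{4\beta+d}+\rho^{2\beta+d}\|u_0\|_2^2\big)\le C\big(O(S,S')+K^{-2}\big).$$
The remaining term $\int uu_0/p_0$ is handled by (9) with $\phi=u_0$, together with $\int u_0^2/p_0\le C/K$. For $j\le cK$ with $c$ small, Jensen's inequality gives
$$\mathbb E\exp\Big(j\int\frac{uu'}{p_0}\Big)\le e^{Cc}\,\mathbb E\,e^{Cc^2K^2O(S,S')}\le e^{Cc}4^{Cc^2}.$$
This tends to $1$ as $c\to0$, so (7) applies. $\square$

### C.2 Proof of Lemma 7

Build the cubes from $(p_0,\lambda,\tau)$ with $\tau^{2\beta}=1/K$. A cube that meets $A$ is neutral or high. If it is high, then (1) shows that $Z_Q\subset A$, so $\int_{A\cap U_Q}(p_0-\lambda)^2\ge cs_Q^{2\beta+d}$. Hence
$$\sum_{Q\cap A\ne\emptyset}s_Q^{2\beta+d}\le C\mathcal E(A)+C\tau^{2\beta}\le C/K.$$
For each such cube take a smooth nonnegative bump that equals $2L_0s_Q^\beta$ on $Q$ and is supported in $U_Q$. Let $v$ be the sum of these bumps. Then $g=p_0-v+\chi\int v$ is at most $\lambda$ on $A$. It lies in $\Sigma(L)$ by the argument of Step 4, and $\int(g-p_0)^2/p_0\le C/K$. Apply (7). $\square$

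## D Proof of Theorem 3

Condition on the pilot. Since $k=o(n)$, we have $k\varepsilon^2h^{d/2}\to0$. Since $k\tau^{2\beta+d/2}=1$ and $\tau\le h$, it follows that $\varepsilon=o(\tau^\beta)$.

There are at most $n^C$ hypotheses in the list. Choose $b$ so that all their error probabilities sum to at most $\alpha$. Then choose the constant in $k$ so that the tests, which share their data, use at most $n/2$ observations. A union bound proves (i).

If $\|\hat p-p_0\|_\infty\le\varepsilon$, then with probability at least $1-\alpha$ every listed hypothesis is rejected. We work on this event, so $\hat C_\alpha\subset\Sigma_h$. Let $K=ck/\sqrt{\log k}\asymp n/\log^2n$, and note that $\rho\ge h$. If $x,y$ are the grid points nearest to $x_0,y_0$, then
$$|m_g(x,y)-m_g(x_0,y_0)|\le\varepsilon\qquad\text{for all }g\in\Sigma(L).\tag{10}$$

(ii) Let $\mathsf P$ be "$m_g(x_0,y_0)<\lambda$", and take the grid level $\lambda'\in(\lambda-2\varepsilon,\lambda-\varepsilon]$. If $\mathcal H^+(x,y,\lambda')$ is visible, it has been rejected, and $\hat C_\alpha$ certifies $\mathsf P$ by (10).

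Otherwise Lemma 5 provides a random pattern with $\mathbb E\exp(K^2O(S,S'))\le2$. This pattern joins $x$ and $y$ by Lemma 2(i). Any $g\in\mathcal H^+$ has $g(x),g(y)\ge\lambda'$, so $D(x),D(y)\le h^\beta$. Condition (2) holds at level $\lambda+\varepsilon$ because $\varepsilon=o(\tau^\beta)$. By (10) and Lemma 6(a),
$$n^*(\mathsf P)\ge n^*(m_g(x,y)<\lambda+\varepsilon)\ge cK.$$
This contradicts the assumption when the constant in the theorem is small.

For "$m_g(x_0,y_0)>\lambda$", use $\mathcal H^-(x,y,\lambda')$ with $\lambda'\in[\lambda+\varepsilon,\lambda+2\varepsilon)$. If it is visible, $\mathsf P$ is certified. If not, either $\max\{D(x),D(y)\}\ge-(2\rho)^\beta$, or the random pattern of Lemma 5 cuts $x$ from $y$ by Lemma 2(ii). In both cases Lemma 6(b) at level $\lambda-\varepsilon$ gives the same contradiction.

(iii) Take the grid level $\lambda'\in(\lambda-3\varepsilon,\lambda-2\varepsilon]$. On $A$ we have $\hat p-\lambda'-\varepsilon\ge p_0-\lambda\ge0$. So $A$ lies in a cluster $\tilde A$ of $\hat p$ at level $\lambda'+\varepsilon$, and
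$$\int_{\tilde A}(\hat p-\lambda'-\varepsilon)^2\ge\mathcal E(A)>1/k,$$
where the last step uses Lemma 7. Hence $\max_{\tilde A}g>\lambda'$ is certified. The same holds for $\tilde B$.

Let $x,y$ be the grid points nearest to arbitrary points of $\tilde A$ and $\tilde B$. Suppose that $\mathcal H^+(x,y,\lambda'-\varepsilon)$ is not visible. Then Lemma 5 gives a random pattern that joins $x$ and $y$. Within $\{\hat p\ge\lambda'\}$, the point $x$ is connected to a point $x_1\in A$, and $y$ to a point $y_1\in B$. No cube meeting this set is low, so the pattern also joins $x_1$ and $y_1$. Moreover $D(x_1),D(y_1)\le0$. Lemma 6(a) gives
$$n^*(\mathrm{Split}(A,B,\lambda))\ge n^*(m_g(x_1,y_1)<\lambda)\ge cK,$$
a contradiction. So all these hypotheses have been rejected. By (10), $m_g(\tilde A,\tilde B)<\lambda'$ for every $g\in\hat C_\alpha$. $\square$

## E Electrical Networks

We use standard facts from [18]. The effective resistance between $x$ and $y$ is the least energy $\sum_er_ei(e)^2$ of a unit flow from $x$ to $y$, and it satisfies the triangle inequality. A minimizing current $i_{xy}$ can be chosen acyclic. It is then an average of simple paths that follow its direction, so $|i_{xy}|\le1$. Along any path from $x$ to $y$, the signed sum of $r_ei_{xy}(e)$ equals the effective resistance. These facts remain true when some resistances are zero.

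We also use the main theorem of [20]. In a connected graph with positive resistances and at most $N$ edges, where $N\ge3$, let $i_{e'}$ be the unit current between the endpoints of $e'$. Then the symmetric matrix
$$M_{ee'}=\sqrt{r_e/r_{e'}}\;|i_{e'}(e)|$$
has spectral norm at most $\Lambda=C\log^2N$, for an absolute constant $C$.

### E.1 Random paths with small overlap

For a simple path $P$, let $o(P)$ be the vector with entries $\sqrt{r_e}\,\mathbf 1\{e\in P\}$.

**Lemma 11.** *Consider a connected graph with at most $N$ edges, where $N\ge3$. Suppose that all edge resistances lie in $(0,R]$ and all effective resistances are at most $R$. Let $J$ be a symmetric matrix indexed by edges, with nonnegative entries and $\|J\|\le1$. Between any two vertices there is a random simple path $P$ such that, for an independent copy $P'$,*
$$\mathbb E\exp\frac{\langle o(P),J\,o(P')\rangle}{\Psi(N)R}\le4.$$

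**Proof.** Assume that the two vertices are distinct. Scale so that $R=1$, and add $1/N$ to each resistance. This only increases $o(P)$, and all edge and effective resistances are now at most $2$.

Let $f_{xy}(e)=\sqrt{r_e}\,|i_{xy}(e)|$. Currents add along a path, so $f_{xy}\le M\,o(P)$ entrywise for every path $P$ from $x$ to $y$. Put $u=\sum_{j\ge0}(2\Lambda)^{-j}M^j\mathbf 1$. Then $u\ge1$, $\|u\|\le2\sqrt N$ and $Mu\le2\Lambda u$. Give the edge $e$ the length $u_e\sqrt{r_e}$.

*Refinement.* An *itinerary* is a sequence of consecutive legs. A leg is either a *step* along an edge $e$, with weight vector $\sqrt{r_e}\mathbf 1_e$, or a *jump* between vertices $x\ne y$, with weight vector $f_{xy}$. Every weight has squared norm at most $2$. The *size* of a jump is $\langle u,f_{xy}\rangle$, which lies in $[N^{-1/2},3\sqrt N]$.

Start from one jump between the given vertices. Let $t=\sqrt{\log N\log\log N}$ and $b=\lceil4\Lambda e^t\rceil$. In each round keep the steps, and replace each jump independently as follows.

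1. Draw a path from the decomposition of $i_{xy}$, conditioned to have length at most twice the size of the jump. By Markov's inequality, the mean of its vector $o$ is at most $2f_{xy}$.
2. For each $j=1,\dots,b-1$, mark an edge containing the point at fraction $j/b$ of its length. The marked edges become steps.
3. Each remaining nonempty stretch becomes a jump between its endpoints.

A leg of weight $f$ has at most $2b$ offspring, and their expected total weight is at most $2(I+M)f$. Since $Mu\le2\Lambda u$, a new jump has size at most $2\Lambda$ times the length of its stretch. This is at most $e^{-t}$ times the size of its parent. After $j_*=\lceil\log(4N)/t\rceil$ rounds no jump can remain. The itinerary is then a walk, and its total weight $V$ dominates $o(P)$, where $P$ is its loop erasure.

*Exponential moments.* Put $T=4(I+M)$. Call a vector $z\ge0$ *admissible* if $\langle T^jz,f\rangle\le1/(2b)$ for all $0\le j\le j_*$ and all possible leg weights $f$. Let $V_l$ be the total weight after round $l$. Since $e^x\le1+2x$ on $[0,1]$, an admissible $z$ satisfies
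$$\mathbb E\big[e^{\langle T^jz,V_{l+1}\rangle}\mid\text{round }l\big]\le e^{\langle T^{j+1}z,V_l\rangle}\qquad(j<j_*).$$
Iterating gives
$$\mathbb E\,e^{\langle z,V\rangle}\le e^{1/(2b)}\le2.\tag{11}$$

Let $\Theta=4b(4+4\Lambda)^{2j_*}$. For each $j\le j_*$ and each leg weight $f$, the vector $JT^jf/\Theta$ is admissible. There are at most $N^C$ such vectors. By (11) and a union bound, with probability at least $1/2$,
$$\langle JT^jf,V\rangle\le\Delta:=C\Theta\log N\qquad\text{for all }j\le j_*\text{ and all }f.$$
Call $V$ *good* in this case. If $V'$ is good, then $JV'/(2b\Delta)$ is admissible. Condition both copies to be good. Then (11) gives
$$\mathbb E\exp\big(\langle V,JV'\rangle/(2b\Delta)\big)\le4.$$
Finally, $\log(2b\Delta)\le Ct$. $\square$

### E.2 Proof of Theorem 8

*Upper bound.* Apply Lemma 4 with $q=p_0$, $\lambda'=\lambda$ and $\varepsilon=0$. The densities without the split are covered by four hypotheses: $\Sigma(L)\setminus\Sigma_h$, $\{\max_Ag\le\lambda\}$, $\{\max_Bg\le\lambda\}$ and
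$$\mathcal H=\{g\in\Sigma_h:m_g(A,B)\ge\lambda\}.$$
We assert the split when all four are rejected. The first three are testable, so it suffices to show that $\mathcal H$ is visible.

Remove from the network all low cubes with $s_Q>h$. For each cube $Q_0$ meeting $A$, run the following procedure on a fresh copy of this graph. While the component $H$ of $Q_0$ contains a cube $Q_1$ with
$$\varrho:=k^2R_H(Q_0,Q_1)>\tfrac12\log^2k,$$
let $i$ be the unit current in $H$ from $Q_0$ to $Q_1$, record the vector
$$v_Q=\tfrac12\,\mu_Q\max_{e\ni Q}|i(e)|\ \text{ for low }Q,\qquad v_Q=0\ \text{ otherwise},$$
and delete $Q_1$. Each recorded vector lies in $\mathcal V$ and has $\|v\|^2\le\varrho/4$. At most $Ck^4$ vectors are recorded in all.

When the procedure stops, all effective resistances in the component of $Q_0$ are at most $k^{-2}\log^2k<R_k(A,B)$. So this component contains no cube meeting $B$.

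Let $g\in\mathcal H$. By Lemma 2(i), there is a simple path from some $Q_0$ meeting $A$ to a cube meeting $B$ whose low cubes lie in $S(g)$. The procedure started at $Q_0$ must delete one of its cubes. At the first such deletion the whole path is still in $H$. Summing the potential drops along it from $Q_0$ to $Q_1$ gives
$$\varrho\le k^2\sum_{e\in\text{path}}r_e|i(e)|\le4\langle v,\theta(g)\rangle.$$
Hence $\langle v,\theta(g)\rangle-\|v\|^2/2\ge\varrho/8$. With $\nu$ uniform on the recorded vectors,
$$W(\theta(g))\ge\tfrac1{16}\log^2k-\log(Ck^4)\ge5.$$

*Lower bound.* If $\mathcal E(A)$ or $\mathcal E(B)$ is at most $k^{-1}\log k$, apply Lemma 7. Otherwise $R_k(A,B)\le k^{-2}\log^2k$. Let $H$ attain the minimum in Definition 7, and take $x\in A$ and $y\in B$ lying in cubes of $H$.

Degrees are bounded, so the effective resistance from a low cube $Q\in H$ to any other cube is at least $cr_Q$. Hence $r_Q\le CR_k(A,B)$. Add $\tau^{4\beta+2d}$ to every edge resistance. This raises effective resistances by at most $C\tau^{4\beta+d}=Ck^{-2}$. Lemma 11 now applies to $H$ with $R=Ck^{-2}\log^2k$ and $N=Ck^2$.

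Let $J_{ee'}=c$ if some endpoint of $e'$ lies in $\{Q\}^{++}$ for an endpoint $Q$ of $e$, and let $J_{ee'}=0$ otherwise. For small $c$ we have $\|J\|\le1$. Let $P$ be the resulting random path between the cubes of $x$ and $y$, and let $S$ be its set of low cubes. Then $S$ joins $x$ and $y$, and by Lemma 1(i),
$$O(S,S')\le C\langle o(P),J\,o(P')\rangle.$$
Take $K=(C\Psi(N)R)^{-1/2}\le k$. Every $Q\in S$ has $s_Q^{4\beta+2d}\le R\le K^{-2}$, so $s_Q\le\rho$. Also $D(x),D(y)\le0$. Lemma 6(a) gives $n^*\ge cK$, which is at least $k/\Psi(k)$ after enlarging the constant in $\Psi$. $\square$

## F Proofs for Section 5

Constants here may also depend on $M$, $f$ and $u$.

### F.1 Proof of Corollary 9

Merge heights are $1$-Lipschitz in the sup-norm, so every $g$ without the split has $\|g-p_0\|_\infty\ge\delta$. Uniformly on $\Sigma(L)$, a kernel estimator reaches sup-norm error $\delta/3$ with probability $1-\alpha$ from $C\delta^{-2-d/\beta}\log(1/\delta)$ observations [23]. This gives the upper bound.

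For the lower bound, let $F$ be the disc and let $H$ consist of the cubes that meet it. By Lemma 1(ii), these cubes have $r_Q\le C\delta^{4+2d/\beta}$. Join two points $x,y\in F$ by the segments $[x,Z]$ and $[Z,y]$, with $Z$ uniform on $F$. By considering the angle that $Q\cap F$ subtends at $x$, the first segment meets $Q$ with probability at most $Cs_Q/(s_Q+\mathrm{dist}(x,Q))$.

At most $C$ cubes have $U_Q\supset F$. For every other cube of $H$, the set $U_Q\cap F$ has area at least $cs_Q^2$. Hence
$$\sum_{Q\in H}\frac{s_Q^2}{(s_Q+\mathrm{dist}(x,Q))^2}\le C+C\int_F\frac{dz}{(\tau+|z-x|)^2}\le C\log k,$$
and the same holds for $y$. Extract a simple path from the cubes met by the two segments, and average over $Z$ to obtain a unit flow. Its energy gives $R_k(A,B)\le C\delta^{4+2d/\beta}\log k$. Apply Theorem 8 with $k=\lfloor\delta^{-2-d/\beta}\rfloor$. $\square$

### F.2 Proof of Corollary 10

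Let $k\ge\delta^{-d/2-7/4}$, so that $\tau^2\le\delta^{(2d+7)/(d+8)}=o(\delta)$. We show that $R_k(A,B)\asymp\delta^{d+7/2}$.

For the upper bound, let $H$ consist of the cubes meeting $\Gamma$. Its low cubes have $s_Q\le C\sqrt\delta$. Their values $s_Q$ sum to at most $C$, because each of their balls $U_Q$ contains an arc of length $cs_Q$. So the resistances in $H$ sum to at most $C\delta^{(7+2d)/2}$.

For the lower bound, note that on the part of $\mathcal X$ in the slab,
$$\lambda-p_0\asymp\delta+\mathrm{dist}(\cdot,\Gamma)^2,\qquad|\nabla p_0|^2\le C'(\lambda-p_0),$$
with $C'$ independent of $L$. For large $L$ it follows that $s=\sqrt D$ there, so every cube centered in the slab is low. For large $L$, all cubes are also much smaller than the width of the slab.

Let $\phi$ be the function that rises linearly from $0$ to $1$ across the middle half of the slab and is constant on each side of it. The potential $Q\mapsto\phi(x_Q)$ has Dirichlet energy at most
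$$C\sum_{x_Q\in\text{slab}}s_Q^{-6-2d}\le C\int_{\mathcal X}\big(\delta+\mathrm{dist}(z,\Gamma)^2\big)^{-3-3d/2}dz\le C\delta^{-d-7/2}.$$
By the Dirichlet principle and Rayleigh monotonicity, $R_k(A,B)\ge c\delta^{d+7/2}$.

Each of $A$ and $B$ contains a tube of fixed length and radius $c\sqrt\delta$ on which $p_0-\lambda\ge c\delta$. Thus $\mathcal E(A),\mathcal E(B)\ge c\delta^{d/2+3/2}$, and so $\sigma_k\asymp\delta^{d/2+7/4}$. Apply Theorem 8 with $k=\lceil\delta^{-d/2-7/4}\rceil$ and with $k=\lceil\delta^{-d/2-7/4}\log^2(1/\delta)\rceil$. $\square$
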